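\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Sharp CKN and log-Sobolev inequalities beyond symmetry]{Caffarelli--Kohn--Nirenberg and weighted Gaussian logarithmic Sobolev inequalities: sharp constants throughout the symmetry breaking region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all admissible power weights, the optimal constants in two nonlinear inequalities of the Caffarelli--Kohn--Nirenberg (CKN) family: the critical Sobolev inequality on the CKN sphere, and the logarithmic Sobolev inequality for the associated Gaussian type measures. These constants were known on the symmetric side of the Felli--Schneider curve. We prove that in the whole symmetry breaking region they equal the spectral gaps, and hence are explicit. The main tools are two convexity properties of minimizers and a Kazdan--Warner type identity.

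As applications, we find the best constant in the weighted Onofri inequality beyond the symmetry threshold, and we prove a sharp relative entropy stability estimate for the $L^2$-CKN inequality.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{CW01}, Catrina and Wang discovered that the optimizers of the Caffarelli--Kohn--Nirenberg (CKN) inequality \cite{CKN} need not be radial, although its weights are. Felli and Schneider \cite{FS03} located the curve on which the radial solution becomes unstable. Dolbeault, Esteban and Loss \cite{DEL16} then proved that optimizers are radial up to this curve; see \cite{FLZ26} for other powers of the gradient. Beyond the curve, the associated linear inequalities still have explicit sharp constants \cite{BDMN17, DLLN26}. The purpose of this paper is to show that the same constants govern nonlinear inequalities there.

We use the parameters of Do, Lam, Lu and Nguyen \cite{DLLN26}. Let $N\ge2$, $1+b-a>0$ and $b\le\frac{N-2}{2}$, and set
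\[
\alpha=\frac{1+b-a}{2},\qquad n=\frac{N-1-a-b}{\alpha}\ge 2,\qquad d\omega=\frac{dx}{|x|^{1+a+b}} .
\]
Let $\gamma$ be the positive root of
\[
\gamma(\gamma+n-2)=\frac{N-1}{\alpha^2},
\]
so that $2\alpha\gamma=\sqrt{(N-2-2b)^2+4(N-1)}-(N-2-2b)$. Let $\mu$ be the probability measure proportional to $e^{-|x|^{2\alpha}/\alpha}d\omega$. Inequalities are stated for smooth compactly supported functions. They extend to the natural completions, in which optimality and equality are understood.

The stability theory for the $L^2$-CKN inequality in \cite{DLLN26} rests on the following result.

\begin{theorema}[\cite{DLLN26}]\label{TA}
One has, with the optimal constant,
\[
\int_{\R^N}|\nabla f|^2|x|^{2-2\alpha}\,d\mu\ge 2\alpha\min\{2,\gamma\}\,\operatorname{Var}_\mu(f).
\]
\end{theorema}

The nonlinear inequality with the same two weights is
\begin{equation}\label{CKN}
\int_{\R^N}\frac{|\nabla u|^2}{|x|^{2b}}\,dx\ge S\,\|u\|^2_{L^p(\omega)},\qquad p=\frac{2n}{n-2}.
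\end{equation}
For $n>2$ it holds with some $S>0$ exactly when $n\ge N$. Among radial functions, the best constant and its optimizer (up to multiples and dilations) are \cite{CW01}
\[
S_{\rm rad}=n(n-2)\alpha^2\|U\|_{L^p(\omega)}^{p-2},\qquad U(x)=(1+|x|^{2\alpha})^{-\frac{n-2}{2}} .
\]
The Felli--Schneider curve is the set $\gamma=1$.

\begin{theorema}[\cite{FS03, DEL16}]\label{TB}
Let $n>N$. Then \eqref{CKN} holds with $S=S_{\rm rad}$ if and only if $\gamma\ge1$.
\end{theorema}

Dolbeault and Zuniga found the same threshold for the logarithmic Sobolev inequality. We write $\Ent_\mu(g)=\int g\log g\,d\mu-\int g\,d\mu\,\log\int g\,d\mu$.

\begin{theorema}[\cite{DZ22}]\label{TC}
Let $n>N$. Then $\int|\nabla f|^2|x|^{2-2\alpha}d\mu\ge\alpha\Ent_\mu(f^2)$ holds for all $f$ if and only if $\gamma\ge1$.
\end{theorema}

Our first main result gives a sharp explicit form of \eqref{CKN} \textbf{for all admissible weights}.

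\begin{theorem}\label{T1}
Let $n\ge N$, $n>2$, and define
\[
\theta=\min\Big\{1,\ \frac{\gamma(\gamma+n-1)}{n}\Big\}.
\]
Then for all $u\in C_0^\infty(\R^N)$,
\begin{equation}\label{main1}
\int_{\R^N}\frac{|\nabla u|^2}{|x|^{2b}}\,dx\ge\theta\,S_{\rm rad}\|u\|^2_{L^p(\omega)}+(1-\theta)\,n(n-2)\alpha^2\int_{\R^N}\frac{u^2\,d\omega}{(1+|x|^{2\alpha})^2}.
\end{equation}
Equality holds for $u=U$, and $\theta$ cannot be replaced by any larger number. If $\gamma<1$ and $n>N$, equality holds only for the multiples of $U$.
\end{theorem}

Thus $U$ remains a global optimizer when the critical norm is mixed with its quadratic counterpart, exactly as long as it is linearly stable. With $u=Uf$, \eqref{main1} becomes the critical Sobolev inequality on the CKN sphere of Dupaigne, Gentil and Zugmeyer \cite{DGZ21}; see \eqref{S} below. Recently, Bou Dagher and Dolbeault \cite{BD26} studied its optimal constant $\mathcal C_{\alpha,n}(2^*)$. They introduced the spectral quantity $\lambda_\star=n\alpha^2\theta$ and identified the two when $\gamma\ge1$. Theorem~\ref{T1} states that $\mathcal C_{\alpha,n}(2^*)=\lambda_\star$ for every $\alpha>0$.

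Our second main result is the Gaussian counterpart.

\begin{theorem}\label{T2}
Let $n\ge N$. Then for all $f\in C_0^\infty(\R^N)$,
\begin{equation}\label{main2}
\int_{\R^N}|\nabla f|^2|x|^{2-2\alpha}\,d\mu\ge\alpha\min\{1,\gamma\}\,\Ent_\mu(f^2),
\end{equation}
and the constant is optimal. If $\gamma<1$ and $n>N$, equality holds only for constants.
\end{theorem}

\begin{remark}
For $\gamma\le1$, Theorem~\ref{TA} is the linearization of \eqref{main2}, so the logarithmic Sobolev constant equals the spectral gap. By Gross's theorem \cite{Gro75}, the associated semigroup $P_t$ is a contraction from $L^{r}(\mu)$ to $L^{q}(\mu)$ whenever $1<r<q$ and $q-1\le(r-1)e^{4\alpha\min\{1,\gamma\}t}$.
\end{remark}

\begin{remark}
We do not compute the best constant $S$ in \eqref{CKN} for $\gamma<1$, and we do not treat the subcritical exponents considered in \cite{BD26}. The cases $\gamma\ge1$ of Theorems \ref{T1} and \ref{T2} are known from Theorems \ref{TB} and \ref{TC}, although our proofs do not use those results.
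\end{remark}

We give two applications. For $N=2$, consider the probability measure
\[
d\nu_\alpha=\frac{\alpha}{\pi}\frac{|x|^{2\alpha-2}}{(1+|x|^{2\alpha})^2}\,dx .
\]
Dolbeault, Esteban and Tarantello \cite{DET08} proved that Onofri's inequality holds for $\nu_\alpha$ with the radial constant $1/(16\pi\alpha)$ if and only if $\alpha\le1$. We find the best constant in the remaining range.

\begin{corollary}[The weighted Onofri inequality]\label{C1}
Let $\alpha\ge1$. Then, with the optimal constant,
\[
\log\int_{\R^2}e^{v}\,d\nu_\alpha-\int_{\R^2}v\,d\nu_\alpha\le\frac{\alpha}{8\pi(1+\alpha)}\int_{\R^2}|\nabla v|^2\,dx .
\]
\end{corollary}

This family joins Onofri's inequality ($\alpha=1$) to the Lebedev--Milin inequality ($\alpha\to\infty$).

Next, let $g_r=c_re^{-r|x|^{2\alpha}}$, $r>0$, be the optimizers of the $L^2$-CKN inequality, normalized in $L^2(\omega)$. The distance to this family is measured in $L^2$ in \cite{DLLN26}. Theorem~\ref{T2} controls the relative entropy instead.

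\begin{corollary}[Entropic stability of the $L^2$-CKN inequality]\label{C2}
Let $n\ge N$ and $\int u^2d\omega=1$. Then
\[
\int_{\R^N}\frac{|\nabla u|^2}{|x|^{2b}}dx\int_{\R^N}\frac{u^2}{|x|^{2a}}dx-\frac{n^2\alpha^2}{4}\ge\frac{n\alpha^2}{2}\min\{1,\gamma\}\inf_{r>0}\int_{\R^N}u^2\log\frac{u^2}{g_r^2}\,d\omega .
\]
The constant is optimal when $\gamma\le1$.
\end{corollary}

Let us describe the method. When $\gamma<1$ and $n>2$, the Bakry--\'Emery curvature tends to $-\infty$ at the origin. Curvature criteria, as used in \cite{BE85, LLR26}, are therefore unavailable, and the integrated criterion of \cite{DEL16, DGZ21} fails as well.

We study a hypothetical nonconstant minimizer. By symmetrization, as in \cite{CW01, SW03}, it increases with the cosine $z$ of a polar angle. We show that it is also convex in $z$, and subharmonic for the Laplacian of an associated cone. Both facts follow from the classical comparison of Schr\"odinger operators through positive supersolutions \cite{Agm83}. We then construct a non-conformal vector field for which an identity of Kazdan--Warner type \cite{KW74} contains only these two signed quantities. This proves Theorem~\ref{T1}.

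For Theorem~\ref{T2} we need two further arguments. If $n\alpha^2\ge N$, a duality argument supplies a third sign. In the remaining strip we use an integral identity in the tradition of \cite{BVV91, DEL16, DZ22}, corrected by a cubic term.

Section 2 contains the reduction to a semilinear equation and the convexity properties. Theorem~\ref{T1} and Corollary~\ref{C1} are proved in Section 3, and Theorem~\ref{T2} and Corollary~\ref{C2} in Section 4.

\section{Reduction to a semilinear equation and convexity of minimizers}

Write $x=|x|\sigma$ with $\sigma\in\Sp^{N-1}$, and let $z=\sigma_N$. Put
\[
m=N-1,\qquad\kappa=\alpha^{-2},\qquad\Lambda=\kappa m=\gamma(\gamma+n-2).
\]
The gradient and Laplacian of $\Sp^{m}$ are denoted by $\nabla_S$ and $\Delta_S$. On functions of $z$ we have $\Delta_S=(1-z^2)\partial_z^2-mz\partial_z$, and $d\sigma$ is proportional to $(1-z^2)^{m/2-1}dz$. For a radial variable $s>0$ we write $D=s\partial_s$ and $\dot f=Df$. The cone Laplacian
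\[
\Delta_c=s^{-2}\big(D^2+(n-2)D+\kappa\Delta_S\big)
\]
satisfies $\Delta_cD=(D+2)\Delta_c$ and $\Delta_c(s^\gamma z)=0$.

We work in two models. Each consists of a probability measure $\nu$ and a form $\Gamma$, with generator $\cL$.

\smallskip\noindent\textbf{The spherical model (S).} Let $t=\alpha\log|x|$ and $s=1/\cosh t$, and set
\[
d\nu\propto s^n\,dt\,d\sigma,\qquad\Gamma(f)=s^{-2}\big(f_t^2+\kappa|\nabla_Sf|^2\big).
\]
On $\{t>0\}$ we have $f_t^2=(1-s^2)\dot f^2$ and $\cL=\Delta_c-D^2-(n-1)D$. For $u=Uf$, an integration by parts gives
\[
\int\frac{|\nabla u|^2}{|x|^{2b}}dx=\alpha^2\|U\|_{L^p(\omega)}^p\int\big(4\Gamma(f)+n(n-2)f^2\big)d\nu .
\]
Hence \eqref{main1} is equivalent to
\begin{equation}\label{S}
\int\Gamma(f)\,d\nu\ge\frac{\lambda}{p-2}\Big(\|f\|_{L^p(\nu)}^2-\|f\|_{L^2(\nu)}^2\Big),\qquad\lambda=\min\{n,\gamma(\gamma+n-1)\}.
\end{equation}

\noindent\textbf{The Gaussian model (G).} Let $s^2=2|x|^{2\alpha}/\alpha$, and set
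\[
d\nu=d\mu\propto s^{n-1}e^{-s^2/2}ds\,d\sigma,\qquad\Gamma(f)=s^{-2}\big(\dot f^2+\kappa|\nabla_Sf|^2\big).
\]
Then $\cL=\Delta_c-D$ and $|\nabla f|^2|x|^{2-2\alpha}=2\alpha\Gamma(f)$. Hence \eqref{main2} is equivalent to
\begin{equation}\label{G}
\int\Gamma(f)\,d\nu\ge\frac\lambda2\Ent_\nu(f^2),\qquad\lambda=\min\{1,\gamma\}.
\end{equation}

In both models, $\cL(s^\gamma z)=-\lambda s^\gamma z$ when $\gamma\le1$. The main theorems reduce to the following statement.

\begin{theorem}\label{Tkey}
Let $n>N$ and $\gamma<1$. Then \eqref{S} and \eqref{G} hold with strict inequality for every nonconstant $f$ of finite energy.
\end{theorem}

\begin{proof}[Theorem~\ref{Tkey} implies Theorems \ref{T1} and \ref{T2}]
Given admissible $(n,\kappa)$, replace $\kappa$ by $\min\{\kappa,(n-1)/m\}$. This can only decrease $\Gamma$, and it does not change $\lambda$. Next replace $n$ by $n'>n$, which makes $\gamma<1$. Apply Theorem~\ref{Tkey} to a fixed test function supported away from $s=0$, and let $n'\downarrow n$. Such functions are dense because $n\ge2$, so \eqref{S} and \eqref{G} follow.

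For $\gamma\le1$, optimality is seen from $f=1+\varepsilon s^\gamma z$ as $\varepsilon\to0$. For $\gamma>1$, use a nontrivial dilate of $U$ in \eqref{main1}, and $f=e^{cs^2/4}$ with $c\uparrow1$ in \eqref{G}.
\end{proof}

From now on $n>N$ and $\gamma<1$. Define
\[
F(f)=\frac{\lambda}{p-2}(f^{p-1}-f)\ \text{ in (S)},\qquad F(f)=\gamma f\log f\ \text{ in (G)}.
\]
In both cases $F''>0$.

\begin{lemma}\label{Lmin}
Suppose that Theorem~\ref{Tkey} fails in one of the models. Then in that model there is a smooth positive solution $f=f(s,z)$ of
\begin{equation}\label{EL}
\cL f+F(f)=0
\end{equation}
with the following properties.
\begin{itemize}
\item[(a)] $f_z\ge0$ and $f_z\not\equiv0$.
\item[(b)] As $s\to0$, $\log f$ is bounded and $D^i\partial_z^jf=O(s^\gamma)$ for $i+j\ge1$.
\item[(c)] In {\rm(S)}, $f$ is even in $t$, hence smooth in $s$ up to $s=1$, and $s^{(n-2)/2}f$ is nonincreasing for $t>0$.
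\item[(d)] In {\rm(G)}, $f^2e^{-s^2/2}\le Ce^{-cs^2}$ for some $c>0$, and $\log f$ and all its derivatives grow at most polynomially as $s\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: existence in (S).} Put $\hat f=s^{(n-2)/2}f$ and $c_0=\frac{(n-2)(n-\lambda)}4>0$. Inequality \eqref{S} says that the constant $f=1$ minimizes the quotient
\[
\int\Big(\hat f_t^2+\kappa|\nabla_S\hat f|^2+\tfrac{(n-2)^2}{4}\hat f^2-c_0s^2\hat f^2\Big)dt\,d\sigma\Big/\|\hat f\|^2_{L^p(\R\times\Sp^m)} .
\]
With $c_0$ replaced by $\frac{n(n-2)}4>c_0$, the numerator is a positive multiple of $\int\Gamma(f)d\nu$. So the numerator is equivalent to the squared $H^1$ norm.

Steiner symmetrization in $t$ does not increase the quotient. Since $2<p<2N/(N-2)$, Steiner symmetric sequences bounded in $H^1$ are precompact in $L^p$. Thus a minimizer exists. The weight $s^2$ is strictly decreasing in $|t|$, so every nonnegative minimizer is Steiner symmetric \cite[Theorem 3.4]{LL01}. This will give (c).

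\textbf{Step 2: existence in (G).} Put $\hat f=e^{-s^2/4}f$. For $\|f\|_{L^2(\nu)}=1$, the deficit in \eqref{G} is, up to a positive factor,
\[
\int\Big(\Gamma(\hat f)+\frac{1-\gamma}{4}s^2\hat f^2-\frac n2\hat f^2-\frac\gamma2\hat f^2\log\hat f^2\Big)s^{n-1}ds\,d\sigma .
\]
By \eqref{CKN} and Jensen's inequality, $\int\hat f^2\log\hat f^2\le C+C\log\int\Gamma(\hat f)$. Since $\gamma<1$, minimizing sequences have $\int(\Gamma(\hat f)+s^2\hat f^2)$ bounded. They are therefore precompact in $L^q$ for $2\le q<p$. Applying Fatou's lemma to the negative part of $\hat f^2\log\hat f^2$, we obtain a minimizer.

\textbf{Step 3: symmetry.} Nonconstant radial functions satisfy the strict inequality. In (S) this follows from the radial case of \eqref{CKN}, which is \eqref{S} with $n>\lambda$ in place of $\lambda$. In (G) it follows from the Bakry--\'Emery criterion on the half-line, which gives \eqref{G} with $1>\lambda$ in place of $\lambda$.

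So if Theorem~\ref{Tkey} fails, there is a nonnegative nonradial minimizer. Cap symmetrization on each sphere \cite{SW03} does not increase the energy, and it preserves the distribution of values on each sphere. We obtain a minimizer satisfying (a), and a constant multiple of it solves \eqref{EL}. It is positive by the strong maximum principle (that of \cite{Vaz84} in (G)), and hence smooth.

\textbf{Step 4: bounds in (S).} The equation reads
\begin{equation}\label{cyl}
\hat f_{tt}+\kappa\Delta_S\hat f-\tfrac{(n-2)^2}{4}\hat f+c_0s^2\hat f+\tfrac{\lambda}{p-2}\hat f^{p-1}=0 .
\end{equation}
By subcritical regularity, $\hat f\to0$ as $t\to\infty$. Comparison with exponentials shows that the decay is exponential. For large $t$ we may then use the barriers $e^{-(n-2)t/2}$ and $e^{-(n-2)t/2}(1-e^{-\varepsilon t})$. They show that $\log f$ is bounded.

\textbf{Step 5: bounds in (G).} The equation reads
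\[
\Delta_c\hat f=\Big(\frac{1-\gamma}4s^2-\frac n2+\gamma\log\frac1{\hat f}\Big)\hat f .
\]
By Moser iteration, $\hat f$ is bounded and tends to $0$ at infinity. Hence $\Delta_c\hat f\ge\frac{1-\gamma}{8}s^2\hat f$ for large $s$, which gives Gaussian decay.

The right-hand side of the equation is increasing in $\hat f$ for small $\hat f$. For large $k$, the functions $e^{-k(2-s^2)}$ on $\{s\le1\}$ and $e^{-ks^2}$ on $\{s\ge1\}$ are subsolutions that lie below $\hat f$ on $\{s=1\}$. By comparison they are lower bounds, so $|\log f|\le C(1+s^2)$. Harnack and Schauder estimates on balls of radius $1/s$ in the cone metric now give (d).

\textbf{Step 6: behavior at $s=0$.} Interior estimates in the variables $(\log s,\sigma)$ show that all derivatives of $f$ are bounded. Then \eqref{EL} gives
\[
\big(D^2+(n-2)D+\kappa\Delta_S\big)f=O(s^2),
\]
also after differentiation. The two smallest nonnegative indicial roots of this operator are $0$ and $\gamma<2$. Expanding in spherical harmonics, we get $f=f_0+O(s^\gamma)$ in $L^2(\Sp^m)$, with $f_0$ constant. Interior estimates for $f-f_0$ give (b).
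\end{proof}

Fix such an $f$, and define
\[
L=\cL+F'(f),\qquad L_j=L-\kappa s^{-2}\big(2jz\partial_z+j(j+m-1)\big),\quad j=1,2 .
\]
The angular part of $L_j$ is, up to a constant, the Laplacian on zonal functions of $\Sp^{m+2j}$. So the strong maximum principle applies to $L_j$ up to $z=\pm1$. Differentiating \eqref{EL} in $z$, we find
\begin{equation}\label{sectors}
L_1f_z=0,\qquad L_2f_{zz}=-F''(f)f_z^2 .
\end{equation}

We use the following standard comparison principle.

\begin{lemma}\label{Lmp}
On an open set $\Omega$, let $\Psi_0>0$, $(L-V_0)\Psi_0\le0$ and $(L-V)\Psi\le0$, where $V>V_0$. Suppose that there are cutoffs $\chi_k\in C_c^\infty(\Omega)$ with $\chi_k\to1$ pointwise and $\int\Psi^2\Gamma(\chi_k)d\nu\to0$. Then $\Psi\ge0$.
\end{lemma}

\begin{proof}
Testing the first inequality with $\phi^2/\Psi_0$ gives $\int(\Gamma(\phi)+(V_0-F'(f))\phi^2)d\nu\ge0$ for compactly supported $\phi$. Take $\phi=\chi_k\Psi_-$, and test the second inequality with $\chi_k^2\Psi_-$. Subtracting, we get
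\[
\int(V-V_0)\chi_k^2\Psi_-^2\,d\nu\le\int\Psi_-^2\Gamma(\chi_k)\,d\nu\to0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{Tconv}
In both models, $f_z>0$, $f_{zz}>0$ and $\Delta_cf\ge0$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} By (a) and \eqref{sectors}, $f_z>0$. For any $g(s,z)$,
\[
\Big(L-\frac{\kappa j(j+m-2)}{s^2(1-z^2)}\Big)\big[(1-z^2)^{j/2}g\big]=(1-z^2)^{j/2}L_jg .
\]
Apply Lemma~\ref{Lmp} on $\{|z|<1\}$ with $\Psi_0=(1-z^2)^{1/2}f_z$ and $\Psi=(1-z^2)f_{zz}$. The potentials are correctly ordered because $2m>m-1$. The cutoffs exist by (b), (d), $n>2$, and the quadratic vanishing of $\Psi$ on the axis. Thus $f_{zz}\ge0$, and \eqref{sectors} gives $f_{zz}>0$.

\textbf{Step 2.} By \eqref{EL} and (b), $\Delta_cf$ is bounded near $s=0$. By convexity, $\Delta_cF(f)\ge F'(f)\Delta_cf$.

In (G) we have $\Delta_c\cL=(\cL-2)\Delta_c$, so $(L-2)\Delta_cf\le0$. Also $(L-\gamma)f=0$. Lemma~\ref{Lmp} with $\Psi_0=f$ gives $\Delta_cf\ge0$.

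\textbf{Step 3.} In (S) we work on $\{t>0\}$. We have $\Delta_c\cL=(\cL-4D-2n-2)\Delta_c$ and
\[
\cL[(1-s^2)g]=(1-s^2)(\cL-4D-2n-2)g+2g .
\]
Hence $\Psi=(1-s^2)\Delta_cf$ satisfies $\big(L-\frac2{1-s^2}\big)\Psi\le0$.

Let $\Psi_0=-s^{-(n-2)/2}\hat f_t$, which is nonnegative by (c). Differentiating \eqref{cyl} in $t$ gives $L\Psi_0=-2c_0f\tanh t<0$, so $\Psi_0>0$. Since $\Psi$ is bounded and is $O(t^2)$ at $t=0$, Lemma~\ref{Lmp} applies with $V_0=0$.
\end{proof}

Let $Z=(1-z^2)\partial_z$. This is the vector field $\nabla_Sz$. It is conformal, with covariant derivative $-z\,\mathrm{Id}$, and $\int Zg\,d\sigma=m\int zg\,d\sigma$. We introduce four functions of $s$:
\begin{gather*}
T_1=\int z\dot f^2\,d\sigma,\qquad T_2=\int z|\nabla_Sf|^2d\sigma,\\
T_3=\int\dot f\,Zf\,d\sigma,\qquad T_4=\int s^2\Delta_cf\,Zf\,d\sigma .
\end{gather*}
Since $|\nabla_Sf|^2=(1-z^2)f_z^2$ and $f_z$ is positive and increasing, Theorem~\ref{Tconv} gives
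\begin{equation}\label{signs}
T_2>0,\qquad T_4\ge0 .
\end{equation}
Integration by parts on $\Sp^m$ gives $\int\ddot f\,Zf=\dot T_3-\frac m2T_1$ and $\int\Delta_Sf\,Zf=(1-\frac m2)T_2$. Therefore
\begin{equation}\label{T4}
T_4=\dot T_3+(n-2)T_3-\frac m2T_1+\kappa\Big(1-\frac m2\Big)T_2 .
\end{equation}

In the next lemma, $P=1-s^2$ in (S), where we integrate over $\{t>0\}$. In (G) we set $P=1$ and $p=2$. The radial marginal of $\nu$ is denoted by $\bar\nu$.

\begin{lemma}\label{LKW}
Let $X=\mathsf a(s)zD+\mathsf b(s)Z$ satisfy $\operatorname{div}_\nu X=cs^\gamma z$ for a constant $c$. Assume that $\mathsf a,\mathsf b$ and their $D$-derivatives are $O(s^{-\gamma})$ as $s\to0$. In {\rm(S)}, assume that they are smooth up to $s=1$ with $\mathsf a(1)=0$. In {\rm(G)}, assume that they grow polynomially. Then, with $c'=(\frac12-\frac1p)c$,
\[
\int\Big\{\big(P\dot{\mathsf a}+\mathsf a-c'Ps^\gamma\big)T_1+\kappa\big(\mathsf a-\mathsf b-c's^\gamma\big)T_2+\big(P\dot{\mathsf b}+\kappa\mathsf a\big)T_3\Big\}\frac{d\bar\nu}{s^2}=0 .
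\]
\end{lemma}

\begin{proof}
Let $\varphi=\operatorname{div}_\nu X$. Multiply \eqref{EL} by $Xf+\frac1p\varphi f$ and integrate. In both models $F(f)$ contributes $\frac\lambda{2p}\int\varphi f^2d\nu$. We obtain
\[
\int\Big(\Gamma(f,Xf)-\tfrac12X\Gamma(f)-\big(\tfrac12-\tfrac1p\big)\varphi\,\Gamma(f)\Big)d\nu=\frac1{2p}\int f^2(\cL+\lambda)\varphi\,d\nu=0 .
\]
The boundary terms at $s=0$ are $O(s^{n-2+\gamma}+s^{n-\gamma})$ by (b). Those at the other end vanish by (c) or (d). Finally, $s^2\big(\Gamma(f,Xf)-\frac12X\Gamma(f)\big)$ equals
\[
(P\dot{\mathsf a}+\mathsf a)z\dot f^2+\kappa(\mathsf a-\mathsf b)z|\nabla_Sf|^2+(P\dot{\mathsf b}+\kappa\mathsf a)\dot f\,Zf .\qedhere
\]
\end{proof}

\section{The sharp CKN inequality for all weights--Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

We work in (S). Our aim is to choose $X$ so that $T_1$ and $T_3$ disappear from Lemma~\ref{LKW} once \eqref{T4} is used. Set
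\[
\rho=\frac{s^2}{1-s^2},\qquad\delta=n-1-\Lambda>0 .
\]
Note that $\dot\rho=2\rho(1+\rho)$.

\begin{lemma}\label{Lode}
There are smooth functions $A,K$ on $(0,1]$, positive on $(0,1)$, such that $A(1)=0$ and
\begin{align}
\dot A+(1+\rho)A+s^\gamma&=K,\label{ode1}\\
\dot K-(n-1+2\rho)K+\delta(1+\rho)A+(n-1)(1-\gamma)s^\gamma&=0 .\label{ode2}
\end{align}
Moreover $A$, $K$ and their $D$-derivatives are $O(s^{-\gamma})$ as $s\to0$.
\end{lemma}

\begin{proof}
Define $K$ by \eqref{ode1}. Then \eqref{ode2} becomes
\[
\ddot A-(n-2+\rho)\dot A-\Lambda(1+\rho)A=\big((n-2)\gamma+2\rho\big)s^\gamma .
\]
Multiply by $1-s^2$ and use $D=-\coth t\,\partial_t$. We obtain the regular equation
\[
A_{tt}+(n-2)\tanh t\,A_t-\Lambda A=\big((n-2)\gamma(1-s^2)+2s^2\big)s^\gamma .
\]
Let $A$ be its solution with $A=A_t=0$ at $t=0$. It is even in $t$, hence smooth in $s$ up to $s=1$. The same is then true of $K$.

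We have $A_{tt}=2$ at $t=0$. At a first positive zero of $A_t$, the equation would give $A_{tt}>0$, which is impossible. So $A>0$ for $t>0$.

The coefficients of the equation converge exponentially as $t\to\infty$, and the limiting characteristic roots are $\gamma$ and $2-n-\gamma$. This gives the growth bound.

Finally, \eqref{ode2} can be written as
\[
D\big[s^{1-n}(1-s^2)K\big]=-s^{1-n}\big[\delta A+(n-1)(1-\gamma)(1-s^2)s^\gamma\big]<0 .
\]
The bracket on the left vanishes at $s=1$. Hence $K>0$ on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tkey} in {\rm(S)}]
Suppose that it fails, and let $f$ be as in Lemma~\ref{Lmin}.

\textbf{Step 1.} Choose
\[
\mathsf a=-A,\qquad m\mathsf b=-K-(n-1)(A+s^\gamma).
\]
Since $d\bar\nu\propto s^n(1-s^2)^{-1/2}ds/s$, equation \eqref{ode1} gives
\[
\operatorname{div}_\nu X=\big(\dot{\mathsf a}+(n+\rho)\mathsf a-m\mathsf b\big)z=ns^\gamma z .
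\]
So Lemma~\ref{LKW} applies with $c'=1$. Put $W=s^{n-2}(1-s^2)^{1/2}$. Using \eqref{ode1} once more, $m$ times the identity of the lemma reads
\begin{equation}\label{KW1}
\int_0^1W\Big\{-mKT_1+\kappa(1+\rho)\big[K+(n-N)(A+s^\gamma)\big]T_2+C_3T_3\Big\}\frac{ds}s=0,
\end{equation}
where
\[
C_3=m\dot{\mathsf b}-\Lambda(1+\rho)A=-\dot K-(n-1)K+\delta(1+\rho)A+(n-1)(1-\gamma)s^\gamma .
\]

\textbf{Step 2.} By \eqref{T4},
\[
-mKT_1=2KT_4+\kappa(m-2)KT_2-2K\big(\dot T_3+(n-2)T_3\big).
\]
Since $\dot W=(n-2-\rho)W$, integration by parts turns the last term into $2(\dot K-\rho K)T_3$. There are no boundary terms, because $W(1)=0$ and $WKT_3=O(s^{n-2+\gamma})$.

The total coefficient of $T_3$ is now $C_3+2\dot K-2\rho K$, and this vanishes by \eqref{ode2}. Thus \eqref{KW1} becomes
\[
\int_0^1W\Big\{2KT_4+\kappa\big[(m-1+\rho)K+(n-N)(1+\rho)(A+s^\gamma)\big]T_2\Big\}\frac{ds}s=0 .
\]
By \eqref{signs} and Lemma~\ref{Lode}, the integrand is positive. This contradiction completes the proof, and with it the proof of Theorem~\ref{T1}.
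\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Take $N=2$, fix $\alpha\ge1$, and let $n\downarrow2$. Then $p\to\infty$, $\nu\to\nu_\alpha$ and $\lambda\to\alpha^{-1}(1+\alpha^{-1})$. For $v\in C_0^\infty(\R^2\setminus\{0\})$, apply \eqref{S} to $f=1+v/p$ and multiply by $p/2$. In the limit,
\[
\log\int e^vd\nu_\alpha-\int v\,d\nu_\alpha\le\frac1{2\lambda}\int\Gamma(v)\,d\nu_\alpha=\frac1{8\pi\alpha\lambda}\int|\nabla v|^2dx .
\]
Since $\alpha\lambda=(1+\alpha)/\alpha$, the claim follows by density. Optimality is seen from $v=\varepsilon s^{1/\alpha}z$ as $\varepsilon\to0$.
\end{proof}

\section{The sharp weighted Gaussian logarithmic Sobolev inequality--Proofs of Theorem \ref{T2} and Corollary \ref{C2}}

We now work in (G). Theorem~\ref{Tkey} in this model follows from Lemma~\ref{Lmin} and the next two theorems.

\begin{theorem}\label{Tfar}
If $\kappa\le n/N$, there is no solution as in Lemma~\ref{Lmin}.
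\end{theorem}

\begin{proof}
\textbf{Step 1.} Apply Lemma~\ref{LKW} with $\mathsf a=0$ and $\mathsf b=s^\gamma$. This gives
\begin{equation}\label{KW2}
\int s^{\gamma-2}(\gamma T_3-\kappa T_2)\,d\bar\nu=0 .
\end{equation}
Let $\eta=\min\{1,\sqrt\kappa\}$. Since $n>N$, we have $\kappa m>\gamma(\gamma+m-1)\ge\gamma^2m$, so $\gamma<\eta$. We shall prove that
\begin{equation}\label{third}
\eta T_3\le\kappa T_2\quad\text{for all }s>0 .
\end{equation}
As $T_2>0$, this contradicts \eqref{KW2}.

Put $\delta_\eta=\eta(\eta+n-2)-\Lambda$, which is positive because $\eta>\gamma$. We have
\begin{equation}\label{cond}
0\le\kappa-\eta^2\le\delta_\eta .
\end{equation}
Indeed, this is clear if $\kappa\le1$. If $\kappa>1$, it is the assumption $\kappa\le n/N$.

\textbf{Step 2.} Let $G=\eta\dot f-\kappa zf_z$ and $g=s^{-\eta}G$. Applying $D$ and $z\partial_z$ to \eqref{EL} gives $L\dot f=2\Delta_cf$ and $s^2L(zf_z)=2\kappa f_{zz}$. Hence
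\[
s^{2+\eta}L_1g=2\eta s^2\Delta_cf-2\kappa^2f_{zz}-2\kappa zG_z-2\eta\dot G+\big(\eta^2-\eta(n-2-s^2)-\Lambda\big)G .
\]
The mixed derivatives $\dot f_z$ cancel. Eliminate $\ddot f$ through the definition of $\Delta_c$, and put $V=\eta+\delta_\eta s^{-2}$. We obtain $s^{2+\eta}(L_1-V)g=\Sigma$, where
\begin{align*}
\Sigma={}&2\eta(1-\eta)s^2\Delta_cf+2\kappa(\delta_\eta-\kappa+\eta^2)\,zf_z\\
&+2\kappa(\kappa-\eta^2)\big[(m+2)zf_z-(1-z^2)f_{zz}\big].
\end{align*}

Let $\psi(z)$ be nonnegative and nondecreasing, and write $d\sigma_1=(1-z^2)d\sigma$. Then $\int\psi zf_z\,d\sigma_1\ge0$, because $\psi f_z$ is nondecreasing. Also
\[
\int\psi\big[(m+2)zf_z-(1-z^2)f_{zz}\big]d\sigma_1=\int(1-z^2)\psi_zf_z\,d\sigma_1\ge0 .
\]
Together with \eqref{cond} and $\Delta_cf\ge0$, this shows that
\begin{equation}\label{dual}
\int\psi\,\Sigma\,d\sigma_1\ge0\quad\text{for every }s .
\end{equation}

\textbf{Step 3.} Let $0\le\zeta\in C_c^\infty(0,\infty)$. We construct a solution of
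\[
(V-L_1)\psi=\zeta(s)f_z,\qquad0\le\psi\le Cf_z,\qquad\psi_z\ge0 .
\]
First solve the Dirichlet problem on $\{1/k<s<k\}$. By \eqref{sectors}, $f_z$ is a positive strict supersolution of $V-L_1$. So the solution $\psi_k$ exists, increases with $k$, and satisfies $0\le\psi_k\le\eta^{-1}\|\zeta\|_\infty f_z$.

Its derivative $\partial_z\psi_k$ vanishes on the boundary and satisfies
\[
(V-L_2)\partial_z\psi_k=\zeta f_{zz}+F''(f)f_z\psi_k\ge0 .
\]
Since $f_{zz}$ is a positive strict supersolution of $V-L_2$, we get $\partial_z\psi_k\ge0$. Now let $k\to\infty$.

\textbf{Step 4.} The operator $L_1$ is symmetric for the measure $d\nu_1=(1-z^2)d\nu$. Let $\chi\ge0$ be a radial cutoff equal to $1$ on $\operatorname{supp}\zeta$. By \eqref{dual},
\[
\int\zeta f_zg\,d\nu_1=\int\psi\,(V-L_1)(\chi g)\,d\nu_1\le-\int\psi\,(2\chi_sg_s+g\cL\chi)\,d\nu_1 .
\]
As $\chi\to1$, the contribution from infinity tends to zero by (d). By (b), the contribution from $s\sim\varepsilon$ is $O(\varepsilon^{n-2+2\gamma-\eta})$. This also tends to zero, because $\eta\le\sqrt\Lambda\le\gamma+\frac{n-2}2$.

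Thus $\int\zeta s^{-\eta}(\eta T_3-\kappa T_2)d\bar\nu\le0$ for every $\zeta$, which is \eqref{third}.
\end{proof}

\begin{theorem}\label{Tnear}
If $\kappa>n/N$, there is no solution as in Lemma~\ref{Lmin}.
\end{theorem}

\begin{proof}
We construct a nonconstant nondecreasing function of $s$ that vanishes at both ends.

\textbf{Step 1: notation.} Put
\[
y=1-\gamma,\qquad\ell=n-2+\gamma=\frac\Lambda\gamma,\qquad\beta=\frac{1+y}\ell,\qquad\epsilon=1-m\beta .
\]
Since $\kappa=\gamma\ell/m$ and $n=\ell+1+y$, the assumption is equivalent to $\epsilon>Ny$. In particular,
\begin{equation}\label{range}
0<y<\frac12,\qquad\ell>\frac{1+y}{1-2y},\qquad\frac y\ell\le\frac18 .
\end{equation}

In this proof $\nabla$, $\Delta=\kappa\Delta_S$ and inner products refer to the round metric of $\Sp^m$ multiplied by $\kappa^{-1}$. Set
\begin{gather*}
v=2\log f,\qquad w=\dot v,\qquad\xi=\nabla v,\qquad q=|\xi|^2,\qquad H=\kappa(1-z^2)v_{zz},\\
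\tilde w=\dot w-\gamma w,\qquad\tilde\xi=\dot\xi-\gamma\xi,\qquad\tau=\ell w+\Delta v,\qquad B=(\Delta v)^2-\Lambda q .
\end{gather*}
Equation \eqref{EL} becomes
\begin{equation}\label{ELv}
\dot w+(n-2)w+\Delta v+\tfrac12(w^2+q)=s^2(w-\gamma v).
\end{equation}
Write $\la\Phi\ra=s^{n-2}e^{-s^2/2}\int e^v\Phi\,d\sigma$. Then
\begin{equation}\label{kin}
D\la\Phi\ra=\la\dot\Phi+(n-2-s^2+w)\Phi\ra .
\end{equation}

\textbf{Step 2: identities on the sphere.} Integration by parts gives
\[
\la w\Delta v\ra=-\la\xi\cdot\dot\xi+wq\ra,\qquad\la w^2\Delta v\ra=-\la2w\,\xi\cdot\dot\xi+w^2q\ra .
\]
Inserting the definition of $\tau$, we get
\begin{align}
\la\ell w^2\ra&=\la w\tau+\xi\cdot\tilde\xi+\gamma q+wq\ra,\label{s1}\\
\la w\tau\ra&=\la\xi\cdot\tilde\xi+wq+\ell^{-1}(\tau^2-B)\ra,\label{s2}\\
\la\ell w^3\ra&=\la w^2\tau+2w\,\xi\cdot\tilde\xi+2\gamma wq+w^2q\ra .\label{s3}
\end{align}
Next, $\Delta v=H-\Lambda zv_z$, and for $i=0,1$,
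\[
(m+2i)\la z(1-z^2)^i\Phi\ra=\la(1-z^2)^{i+1}(\Phi_z+v_z\Phi)\ra .
\]
Use this with $i=0$, $\Phi=zv_z^2$, and with $i=1$, $\Phi=v_z^3$. The result is
\begin{equation}\label{s4}
\la B\ra=\Big\la H^2+\frac{m(3Hq+q^2)}{m+2}\Big\ra,\qquad\la-q\Delta v\ra=\Big\la\frac{mq^2+2(m-1)Hq}{m+2}\Big\ra .
\end{equation}
Finally, Bochner's formula for a zonal function reads
\[
\tfrac12\Delta q-\xi\cdot\nabla\Delta v=\tfrac{m-1}mH^2+\tfrac1mB+\Lambda q .
\]

\textbf{Step 3: the differential identity.} Apply $\xi\cdot\nabla$ and $wD$ to \eqref{ELv}. In the second computation, use \eqref{ELv} again to remove the term $2s^2(w-\gamma v)$. With \eqref{kin} and Bochner's formula, we get
\begin{align*}
D\la\xi\cdot\dot\xi\ra&=\big\la|\dot\xi|^2+\tfrac{m-1}mH^2+\tfrac1mB+\Lambda q-\gamma s^2q\big\ra,\\
D\la w\dot w\ra&=\big\la\dot w^2+|\dot\xi|^2-\gamma s^2w^2+2w(\dot w+(n-2)w+\Delta v)+w^3+wq\big\ra .
\end{align*}
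Subtract $\gamma D\la q\ra$ from the first identity and $\gamma D\la w^2\ra$ from the second. The terms containing $s^2$ cancel, and
\begin{align*}
D\la\xi\cdot\tilde\xi\ra&=\big\la|\tilde\xi|^2+\tfrac{m-1}mH^2+\tfrac1mB-\gamma wq\big\ra,\\
D\la w\tilde w\ra&=\big\la\tilde w^2+|\dot\xi|^2-\gamma\ell w^2+2w\tilde w+2w\tau+yw^3+wq\big\ra .
\end{align*}
Let $\mathcal N=\la w\tilde w+\xi\cdot\tilde\xi\ra$. Adding, and using \eqref{s1} and then \eqref{s2}, we obtain
\begin{equation}\label{N}
(D-2)\mathcal N=\Big\la\tilde w^2+2|\tilde\xi|^2+\beta\tau^2+\frac{m-1}mH^2+\frac\epsilon mB+yw^3+3ywq\Big\ra .
\end{equation}

\textbf{Step 4: the cubic correction.} The term $w^3$ in \eqref{N} has no sign. To compensate for it, define
\[
h(s)=s^{\ell+2y}e^{s^2/2}\int_s^\infty r^{-\ell-2y-1}e^{-r^2/2}dr,\qquad\mathcal V=s^{-2}\big(\mathcal N+yh\la w^3\ra\big).
\]
Then $0<h<1/(\ell+2y)$ and $\dot h=(\ell+2y+s^2)h-1$. By \eqref{kin},
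\[
(D-2)\big(h\la w^3\ra\big)+\la w^3\ra=h\la w^4+3w^2\tilde w+2\ell w^3\ra .
\]
Put
\[
\vartheta=yh,\qquad E=\frac{y(3+4\gamma h)}{1+y}.
\]
We insert \eqref{s3} for $\la\ell w^3\ra$. The total coefficient of $wq$ is then $\beta E\ell$, and we write $\ell wq=\tau q-q\Delta v$. Using \eqref{s4} and $\frac{m-1+\epsilon}{m}=\epsilon+(m-1)\beta$, we arrive at
\[
s^2D\mathcal V=\la Q_1+Q_2+Q_3\ra,
\]
where
\begin{align*}
Q_1&=2|\tilde\xi|^2+\vartheta\,(4w\,\xi\cdot\tilde\xi+2w^2q),\\
Q_2&=\tilde w^2+\beta\tau^2+\vartheta\big(w^4+w^2(3\tilde w+2\tau)\big)+\beta E\,\tau q,\\
Q_3&=\epsilon\Big(H^2+\frac{3Hq+q^2}{m+2}\Big)+(m-1)\beta\Big(H^2+\frac{2EHq}{m+2}\Big)+\frac{m\beta E}{m+2}\,q^2 .
\end{align*}

\textbf{Step 5: positivity.} By \eqref{range}, we have $\vartheta\le\frac18$ and $\gamma h<\frac{1-2y}{1+4y}$. Hence
\[
0<E<1-\frac{1-2y}{(1+y)(1+4y)} .
\]
So $E<1$ always, and $E<\frac45$ if $y\le\frac14$.

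Since $\vartheta\le1$, we have $Q_1\ge0$. In $Q_2$ we minimize over $w^2$ and then over $\tilde w$. This lowers the coefficient of $\tau^2$ by
\[
\frac{\vartheta}{1-9\vartheta/4}\le\frac y{\ell-y/4}\le\frac{32}{31}\cdot\frac\beta3<\frac38\beta .
\]
Therefore $Q_2\ge\frac58\beta\tau^2+\beta E\tau q\ge-\frac25\beta E^2q^2$.

Minimizing each bracket of $Q_3$ over $H$, we conclude that $Q_1+Q_2+Q_3\ge Rq^2$, where
\[
R=\frac{(4m-1)\epsilon}{4(m+2)^2}+\beta E\Big[\frac m{m+2}-E\Big(\frac25+\frac{m-1}{(m+2)^2}\Big)\Big].
\]
We check that $R>0$ in three cases.
\begin{itemize}
\item If $m\ge2$, the square bracket is at least $\frac12-\frac25-\frac1{12}>0$.
\item If $m=1$ and $y\le\frac14$, the square bracket is at least $\frac13-\frac8{25}>0$.
\item If $m=1$ and $y>\frac14$, then $\epsilon>\frac12>\beta$, and $R\ge\frac1{24}-\frac1{30}>0$.
\end{itemize}

\textbf{Step 6.} Since $f_z>0$, we have shown that $D\mathcal V>0$. By (d), $\mathcal V\to0$ as $s\to\infty$. By (b), $\mathcal V=O(s^{n-4+2\gamma})$ as $s\to0$, and $n-4+2\gamma=\ell-1-y>0$ by \eqref{range}. This is a contradiction.
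\end{proof}

The proofs of Theorem~\ref{Tkey} and Theorem~\ref{T2} are now complete.

\begin{proof}[Proof of Corollary~\ref{C2}]
Write $u=fg$, where $g^2d\omega=d\mu$, and define $\varsigma>0$ by $\int s^2u^2d\omega=n\varsigma$. Then
\[
\int\frac{u^2}{|x|^{2a}}dx=\frac{n\alpha\varsigma}2,\qquad\int\frac{|\nabla u|^2}{|x|^{2b}}dx=2\alpha\Big(\int\Gamma(f)d\mu+\frac n2-\frac{n\varsigma}4\Big).
\]
So the left-hand side in the corollary equals
\[
n\alpha^2\Big(\varsigma\int\Gamma(f)\,d\mu-\frac n4(\varsigma-1)^2\Big).
\]
The infimum on the right is attained when the moments of $s^2$ match. It equals
\[
\Ent_\mu(f^2)-\frac n2(\varsigma-1-\log\varsigma).
\]
Both sides are invariant under dilations that preserve $\int u^2d\omega$, so we may take $\varsigma=1$. The claim is then \eqref{G}.

If $\gamma\le1$, take $f$ proportional to $1+\varepsilon s^\gamma z$. Then $\varsigma=1+O(\varepsilon^2)$, and the ratio of the two sides tends to $1$ as $\varepsilon\to0$.
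\end{proof}

\end{document}
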